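\documentclass[conference,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}{{\bf a}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ev}{{\bf e}}
\newcommand{\mv}{{\bf m}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\tmax}{\tau_{\max}}

\title{Short Proofs for Linear and LDPC Codes on the Asynchronous Unsourced MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fengler, Lancho, Narayanan and Polyanskiy studied two users who share one codebook on a binary adder channel with a nonzero frame delay. Their main theorem says that the bit-error rate of a random LDPC coset code under belief propagation concentrates around the value given by density evolution. We prove it from one second-moment estimate, which reduces to a birthday bound. The proof is self-contained and uses no martingales. It covers all delays up to any $\tmax=o(n)$, and it covers them simultaneously. We also give a short proof of their theorem that linear codes reach the capacity of $3/4$ bit per user when the delay is one symbol: leave the odd positions uncoded and put a single-user erasure code on the even ones.
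\end{abstract}

\begin{IEEEkeywords}
Unsourced multiple access, binary adder channel, low-density parity-check (LDPC) codes, density evolution
\end{IEEEkeywords}

\section{Introduction}

In the unsourced multiple-access channel (MAC), all transmitters use the same codebook \cite{Pol}. For linear codes this restriction is costly. On the synchronous two-user unsourced binary adder channel (UBAC) they cannot exceed rate $1/2$ per user, although the capacity is $3/4$ \cite{LP}. Fengler, Lancho, Narayanan and Polyanskiy \cite{FLNP} discovered that a frame delay removes the loss. They showed that linear codes attain $3/4$ with a delay of one symbol \cite[Thm.~1]{FLNP}. Their main theorem \cite[Thm.~2]{FLNP} states that density evolution (DE) predicts the bit-error rate (BER) of belief propagation (BP) when both users transmit with the same random LDPC coset code. Ritter et al.\ \cite{Rit} built on these results to remove small stopping sets. We know of no proofs of the two theorems other than those in \cite{FLNP}.

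The proof of the DE theorem in \cite{FLNP} follows the approach of \cite{Lub,RU}. It applies the Azuma--Hoeffding inequality to three martingales, which expose the dither, the codewords and the edges. The last of these steps is outlined by reference to \cite{RU}. A separate level-by-level analysis bounds the probability that a neighborhood fails to be a tree for some delay, by a quantity of order $\tmax^2/n$. The proof for linear codes studies the rank of a stacked parity-check matrix whose two halves share columns.

Here we obtain the limit of the BER and its concentration from a single estimate. We evaluate the BP recursion at two random bits, which takes a bounded number of look-ups in the random graph. If each look-up is answered by a fresh random sample, the two results are independent and their mean is given by DE. A birthday bound shows that the true answers have the same law up to an error $O(1/n)$. Chebyshev's inequality finishes the proof.

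The tools are known. The ensemble, the DE equations and the observation that a common dither makes the erasures independent are from \cite{FLNP}. Using two random roots is standard in the theory of local convergence \cite{vdH}. Our comparison of true and fresh answers is the transcript argument for the switching lemma in cryptography \cite{Pat,CN}. Our linear code combines the textbook corner-point scheme for the adder channel \cite[Sec.~15.3]{CT} with Elias's random erasure codes \cite{Eli}. Farkas and K\'oi \cite[Sec.~5]{FK} used odd and even symbols for time sharing between separate codebooks under even delays. Our observation is that an odd delay makes two users of the \emph{same} code take opposite roles.

The paper contains:
\begin{itemize}
\item A second-moment proof of the DE theorem, showing in addition that one graph and one dither serve all delays in $[1:\tmax]$, for any $\tmax=o(n)$.
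\item A proof of the linear coding theorem by reduction to the single-user erasure channel.
\item A short argument for unstructured random linear codes, which are the ones used in \cite{FLNP}.
\end{itemize}
No result of \cite{FLNP} is assumed. Theorems~\ref{thm:lin} and~\ref{thm:de} carry the same numbers as there.

\section{Channel Model}

User $u\in\{1,2\}$ sends a word $\mv_u\in\FF_2^n$. The two words are independent and uniform in a common codebook. Put $c_{u,i}=2m_{u,i}-1\in\{\pm1\}$ for $i\in[1:n]$, and $c_{u,i}=0$ otherwise. For a delay $1\le\tau<n$, the receiver observes
\begin{equation}
r_j=c_{1,j}+c_{2,j-\tau},\qquad j\in[1:n+\tau].
\end{equation}
The amplitudes reveal $\tau$. The receiver outputs a list of two codewords, and $P_e$ is the probability that a user's codeword is missing from the list, averaged over the two users.

A nonzero output determines every bit sent at that time. A zero output, called an \emph{erasure}, tells only that the two colliding bits differ. The set of erasures is
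\begin{equation}
\Ec=\{j\in[\tau+1:n]: m_{1,j}\ne m_{2,j-\tau}\}.
\end{equation}

\section{Random Linear Codes}

Fix a rate $R\in(0,1)$. Let $k=\lfloor nR\rfloor$ and $\Delta=3n/4-k$.

\begin{theorem}\label{thm:lin}
For $\tau=1$ there are linear $(n,k)$ codes with
\begin{equation}\label{eq:orig}
P_e\le\frac{n-1}{2}\,2^{n(2R-1.5)}+o_n(1).
\end{equation}
More precisely, whenever $\Delta>0$, some linear $(n,k)$ code has
\begin{equation}\label{eq:lin}
P_e\le 2\exp(-\Delta^2/n)+2^{1-\Delta/2}.
\end{equation}
\hfill$\square$
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:lin} contains the argument.
\end{IEEEproof}

The idea is that, with a delay of one symbol, the even bits of each user collide with the odd bits of the other. If the odd bits are uncoded, they erase the even bits independently with probability $1/2$. An erasure code of rate just below $1/2$ recovers the even bits, and subtraction gives the odd ones. The overall rate approaches $\frac12(1+\frac12)=\frac34$.

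This special structure is not needed to reach capacity.

\begin{proposition}\label{prop:unif}
Let $R<3/4$ and $1\le\tau\le n/4$. Averaged over a uniformly random $k$-dimensional subspace of $\FF_2^n$, the error probability $P_e$ is exponentially small in $n$.\hfill$\square$
\end{proposition}

This is also proved in Appendix~\ref{app:lin}. It covers generator and parity-check matrices with independent fair entries, since these have full rank except with exponentially small probability, and then define a uniform subspace.

\section{LDPC Code Design}

We recall the construction of \cite{FLNP} and write its decoder as an explicit recursion.

\subsection{LDPC Code Ensembles}

There are $n$ variable nodes (VNs) and a set of check nodes (CNs). A node of degree $i$ has $i$ sockets. All degrees lie in $[1:D]$ for a constant $D$, which we take to be at least $3$. Each side has $N\ge n$ sockets in total. Let $L_i$ be the fraction of VNs of degree $i$. Let $\lambda_i$ and $\rho_i$ be the fractions of VN sockets and of CN sockets that lie on nodes of degree $i$. Put
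\[
L(x)=\sum_i L_ix^i,\qquad \lambda(x)=\sum_i\lambda_ix^{i-1},
\]
and $\rho(x)=\sum_i\rho_ix^{i-1}$. To allow for rounding, we only require the fractions at length $n$ to converge to these values.

A graph $\Gc=(\sigma,\pi)$ from LDPC$(\lambda,\rho)$ consists of two independent uniform perfect matchings. The matching $\sigma$ pairs VN sockets with CN sockets, with multiple edges allowed. The matching $\pi$ pairs VNs with the $n$ codeword positions. We write $\sigma(\cdot)$ and $\pi(\cdot)$ for the partner of an item on either side.

\subsection{Coset Codes}

The dither $\dv$ is uniform in $\FF_2^n$, independent of $\Gc$, and known to the receiver. The users send $\mv_u=\av_u\oplus\dv$. Here $\av_1,\av_2$ are independent uniform words of the linear code defined by $\Gc$, chosen independently of $\dv$. Thus both users have the same graph and the same dither.

\subsection{Message Passing Decoding}

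The joint graph has one copy of $\Gc$ for each user. Identify the positions with $\ZZ_n$. For $j\in\ZZ_n$, \emph{MAC node} $j$ joins position $j$ of user~1 to position $j-\tau$ of user~2. It carries the bit $e_j$, which is $1$ if $j\in\Ec$ and $0$ otherwise. The wrap-around nodes $j\in[1:\tau]$ are added only for notation: they have $e_j=0$, and the bits they join are indeed received without interference.

A BP message is either correct or erased, so we record only the indicator of erasure. For user $u$, let $X_t(u,s)$ and $Y_t(u,s)$ be the indicators for the messages leaving and entering VN socket $s$ in iteration $t$. Let $Z_t(u,v)$ be the indicator for the message that VN $v$ receives from its MAC node. With $\bar u=3-u$, $\tau_1=0$ and $\tau_2=\tau$, this MAC node and the VN at its other end are
\begin{equation}\label{eq:mate}
j=\pi(v)+\tau_u,\qquad v^*=\pi(j-\tau_{\bar u}).
\end{equation}
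Write $s\in v$ if $s$ is a socket of $v$, and $s'\sim s$ if $s'$ is another socket of the same node. Starting from $Y_0\equiv1$, the BP rules for $s\in v$ are
\begin{align}
Z_t(u,v)&=e_j\prod_{s'\in v^*}Y_t(\bar u,s'),\label{eq:Z}\\
X_{t+1}(u,s)&=Z_t(u,v)\prod_{s'\sim s}Y_t(u,s'),\label{eq:X}\\
Y_{t+1}(u,s)&=1-\!\!\prod_{s'\sim\sigma(s)}\!\!\bigl(1-X_{t+1}(u,\sigma(s'))\bigr).\label{eq:Y}
\end{align}
The indicator that VN $v$ of user $u$ is still erased after $l\ge1$ iterations is
\begin{equation}\label{eq:B}
B(u,v)=Z_{l-1}(u,v)\prod_{s\in v}Y_l(u,s).
\end{equation}
These formulas make sense for every $\ev\in\{0,1\}^{n}$. We denote the resulting fraction of erased VNs by
\[
\beta_\tau(\Gc,\ev)=\frac1{2n}\sum_{u,v}B(u,v).
\]

\section{Density Evolution Analysis}

The DE equations of \cite{FLNP} are $y_0=1$ and
\begin{equation}\label{eq:de}
\begin{aligned}
z_t&=\tfrac12L(y_t), & x_{t+1}&=z_t\lambda(y_t),\\
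y_{t+1}&=1-\rho(1-x_{t+1}), & p_l&=z_{l-1}L(y_l).
\end{aligned}
\end{equation}
The BER of a given coset code, averaged over all codeword pairs, is
\[
\bar P_b(\tau)=\EE[\beta_\tau(\Gc,\ev)\mid\Gc,\dv].
\]

\begin{theorem}\label{thm:de}
Fix $l\ge1$ and $\varepsilon>0$, and let $\tmax=o(n)$. As $n\to\infty$,
\begin{equation}
\PP_{\Gc,\dv}\Bigl(\max_{\tau\in[1:\tmax]}|\bar P_b(\tau)-p_l|>\varepsilon\Bigr)\to0.
\end{equation}
\hfill$\square$
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:de} contains the argument.
\end{IEEEproof}

Dropping the maximum gives \cite[Thm.~2]{FLNP}. To see why sharing the graph is harmless, follow a message across a MAC node. Since $\tau\ne0$, it arrives at a different position, and $\pi$ places an essentially fresh VN there. A bounded computation is therefore unlikely to meet any node of $\Gc$ twice, even when the visits of both users are counted together.

\begin{remark}
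The proof gives the explicit bound \eqref{eq:final}. Its decay is polynomial, whereas martingale methods give exponential tails. The statement in \cite{FLNP} asserts no rate, and the polynomial one suffices for a union bound over $o(n)$ delays.
\end{remark}

\appendices

\section{Proof of Theorem \ref{thm:lin}}\label{app:lin}

We use two standard facts. First, a sum of at most $M$ independent fair bits exceeds $M/2+\delta$ with probability at most $\exp(-2\delta^2/M)$ \cite{Hoe}. Second, a uniform subspace of codimension $h$ in $\FF_2^M$ contains $g$ given linearly independent vectors with probability
\begin{equation}\label{eq:sub}
\prod_{i=0}^{g-1}\frac{2^{M-h}-2^i}{2^M-2^i}\le2^{-gh}.
\end{equation}
Note that $n-k=n/4+\Delta$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:lin}]
For $R\ge3/4$, the bound \eqref{eq:orig} is trivial once $n\ge3$. For $R<3/4$ it follows from \eqref{eq:lin}, which we now prove.

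An odd bit collides with an even bit of the other user or with nothing. It is therefore enough to recover the even bits of both users. If $k\le\lceil n/2\rceil$, put the message in $k$ odd positions and zeros elsewhere. Then $P_e=0$.

Otherwise, let $\Cc_0\subset\FF_2^{\lfloor n/2\rfloor}$ be a uniform subspace of codimension $n-k$, and use the $k$-dimensional code
\[
\Cc=\{\mv\in\FF_2^n:(m_2,m_4,\dots)\in\Cc_0\}.
\]
Fix a user, and condition on $\Cc_0$ and this user's word. The odd bits of the other user are still independent and fair. Hence each even bit that suffers a collision is erased independently with probability $1/2$, and the set $S$ of erased even positions is independent of $\Cc_0$.

The even bits are determined unless $\Cc_0$ contains a nonzero word supported on $S$. Given $S$, this has probability at most $2^{|S|-(n-k)}$ by \eqref{eq:sub}. The failure probability is thus at most
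\[
\PP\bigl(|S|>\tfrac n4+\tfrac\Delta2\bigr)+2^{-\Delta/2}\le\exp(-\Delta^2/n)+2^{-\Delta/2}.
\]
Add the bounds for the two users, and choose a $\Cc_0$ that is no worse than the average.
\end{IEEEproof}

The next proof is not needed for either theorem.

\begin{IEEEproof}[Proof of Proposition \ref{prop:unif}]
The words $\mv_1,\mv_2$ are linearly dependent with probability at most $3\cdot2^{-k}$, so condition on their being linearly independent. By symmetry, the pair is then uniform among such pairs. Given the pair, the code $\Cc$ is uniform among the $k$-dimensional subspaces containing it.

Call position $i$ \emph{clear} if $i,i+\tau\notin\Ec$. Call the pair \emph{typical} if $|\Ec|\le n/2+\Delta$ and $(m_{1,i},m_{2,i})$ takes both values $(1,0)$ and $(0,1)$ on clear positions. For a uniform pair in $(\FF_2^n)^2$ and $\tau<i\le n-\tau$, the event that $i$ is clear with a given value prescribes four bits. It shares bits only with the events for $i\pm\tau$, so at least $(n-2\tau)/2\ge n/4$ of these events are mutually independent. Such a pair is therefore atypical with probability at most
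\[
\exp(-2\Delta^2/n)+2(15/16)^{n/4}.
\]
Conditioning on linear independence at most doubles this.

Fix a typical pair. Any other pair with the same output has the form $(\mv_1\oplus\av,\mv_2\oplus\av')$, where $\av\ne\mathbf0$ is supported on $\Ec$ and $\av'$ is $\av$ shifted left by $\tau$. The vectors $\av,\av'$ are nonzero and distinct, and both vanish on all clear positions. By typicality, $\mv_1,\mv_2,\av,\av'$ are linearly independent. Applying \eqref{eq:sub} modulo the span of $\mv_1,\mv_2$ gives $\PP(\av,\av'\in\Cc)\le2^{-2(n-k)}$. So a competing pair of codewords exists with probability at most $2^{|\Ec|-2(n-k)}\le2^{-\Delta}$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:de}}\label{app:de}

Let $p$ be the value of $p_l$ computed from the actual degree fractions at length $n$. It is a fixed polynomial in these fractions, so $p\to p_l$.

\begin{lemma}\label{lem:second}
Let $1\le\tau<n$, and let $\ev$ be uniform in $\{0,1\}^n$ and independent of $\Gc$. Then
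\[
\EE\bigl[(\beta_\tau(\Gc,\ev)-p)^2\bigr]\le C/n,
\]
where $C$ depends only on $D$ and $l$.\hfill$\square$
\end{lemma}

\begin{IEEEproof}
Choose two independent uniform roots $(u,v)$ and $(u',v')$, and put
\[
F=(B(u,v)-p)(B(u',v')-p).
\]
Then $|F|\le1$, and $\EE F$ is the quantity to be bounded.

Compute $F$ by expanding \eqref{eq:mate}--\eqref{eq:B} recursively in a fixed order, without sharing results between calls. Each call looks up the values of $\sigma$, $\pi$ and $\ev$ in its formula. The \emph{transcript} lists the two roots and the answers to all look-ups. It determines $F$, and its length is at most a constant $q=q(D,l)$. We compare this \emph{real run} with an \emph{ideal run}, in which every look-up, even a repeated one, returns a fresh uniform item of the required kind.

\emph{The ideal run is DE.} In the ideal run, different factors of a product use separate samples. A uniform VN has degree $i$ with probability $L_i$. A uniform VN or CN socket shares its node with $i-1$ others with probability $\lambda_i$ or $\rho_i$, respectively. Taking expectations in \eqref{eq:Z}--\eqref{eq:B} therefore gives \eqref{eq:de} by induction on $t$: the means of $Z_t$ and $Y_t$ are $z_t$ and $y_t$ at every argument, and the mean of $X_t$ at a uniform socket is $x_t$. The two values of $B$ are independent with mean $p$, so $\EE_{\rm ideal}F=0$.

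\emph{Collisions are rare.} Each root, and each answer from $\sigma$ or $\pi$, starts a \emph{visit} to a node. A root or a returned VN visits that VN, a returned socket visits its node, and a returned position visits the MAC node $j$ in \eqref{eq:mate}. Call a transcript \emph{clean} if
\begin{itemize}
\item no VN or CN of $\Gc$ is visited twice, counting both users together, and
\item any two visits to MAC nodes $j,j'$ satisfy $j-j'\notin\{0,\tau,-\tau\}$ in $\ZZ_n$.
\end{itemize}
In the ideal run, whatever the past, a new visit violates these conditions with a given earlier visit with probability at most $\max\{D/N,3/n\}\le D/n$. Hence
\begin{equation}\label{eq:birthday}
\PP_{\rm ideal}(\text{not clean})\le\binom q2\frac Dn.
\end{equation}

\emph{A clean transcript is at least as likely in the real run.} A visit to a CN involves its sockets. A visit to a VN involves its sockets and the VN itself. A visit to MAC node $j$ involves $e_j$ and the positions $j$ and $j-\tau$, which differ because $0<\tau<n$. By \eqref{eq:mate}--\eqref{eq:B}, a visit uses each of its items at most once, either as the answer that starts the visit or as a question. In a clean transcript, different visits involve disjoint items.

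So a clean transcript prescribes the roots, some number $a$ of disjoint pairs of $\sigma$, some number $b$ of disjoint pairs of $\pi$, and some number $h$ of distinct bits of $\ev$. Its real probability is
\[
\frac{2^{-h}}{(2n)^2}\,\frac{(N-a)!}{N!}\,\frac{(n-b)!}{n!}
\ \ge\ \frac{2^{-h}}{(2n)^2}\,N^{-a}n^{-b},
\]
and the right side is its ideal probability.

The total variation distance between the two laws is the total excess of ideal over real probability. Only unclean transcripts contribute, so \eqref{eq:birthday} bounds it. Since $|F|\le1$ and $\EE_{\rm ideal}F=0$, we obtain $\EE F\le Dq^2/n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:de}]
Fix $\tau\in[1:\tmax]$, and let $\ev$ be the true erasure pattern. For $\tau<j\le n$,
\[
e_j=d_j\oplus d_{j-\tau}\oplus a_{1,j}\oplus a_{2,j-\tau}.
\]
The fair bit $d_j$ occurs in no earlier $e_i$. Hence, given $\Gc,\av_1,\av_2$, the bits $e_{\tau+1},\dots,e_n$ are independent and fair. Replace $e_1,\dots,e_\tau$ by new independent fair bits. The resulting pattern $\tilde\ev$ satisfies the hypothesis of Lemma~\ref{lem:second}. Put
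\[
Q_\tau=\EE[\beta_\tau(\Gc,\tilde\ev)\mid\Gc,\dv].
\]
By Jensen's inequality and the lemma, $\EE[(Q_\tau-p)^2]\le C/n$.

The value $B(u,v)$ depends only on the bits of MAC nodes within distance $4l$ in the joint graph, whose degrees are at most $D+1$. Each replaced bit thus affects at most $K=(D+2)^{4l}$ of these values, so $|\bar P_b(\tau)-Q_\tau|\le K\tau/n$. Chebyshev's inequality and a union bound over $\tau$ now give, for every $\delta>0$,
\begin{equation}\label{eq:final}
\PP\Bigl(\max_{\tau}|\bar P_b(\tau)-p|>\delta+\frac{K\tmax}{n}\Bigr)\le\frac{C\tmax}{\delta^2n}.
\end{equation}
Take $\delta=\varepsilon/2$. Since $p\to p_l$ and $\tmax/n\to0$, the theorem follows.
\end{IEEEproof}

\end{document}
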